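\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}

\title[Lloyd bounds with light scalar fields]{Lloyd bounds for asymptotically anti-de Sitter spacetimes with light scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

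\begin{document}

\begin{abstract}
We show that Lloyd's bound on the growth of maximal volume is false whenever the theory contains a stable scalar field of negative mass squared. We find the optimal replacement for its constant for a class of potentials that includes free fields, and prove that no bound in terms of the energy exists at the Breitenlohner--Freedman mass. We also prove that the original bound holds, with no symmetry or spin assumption, once the volume is weighted by a superpotential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Volume growth in asymptotically anti-de Sitter spacetimes}

The positive energy theorem is the first of several inequalities in which the total energy of a gravitating system restricts its geometry. One such inequality has come from holography. In the complexity=volume proposal \cite{SS14}, the complexity of a quantum state is the volume of the maximal hypersurface that ends on a given time of the conformal boundary. Following Lloyd \cite{Llo00}, it was conjectured in \cite{BRSSZ16} that complexity grows no faster than a fixed multiple of the energy. For an asymptotically anti-de Sitter (AdS) spacetime of dimension $n+1$, curvature radius $1$ and mass $\mathsf M$, the volume form of this conjecture is
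\begin{equation}\label{eq:lloyd}
    \left|\frac{d}{dt}\Vol\right|\le \frac{8\pi G}{n-1}\,\mathsf M .
\end{equation}
The constant is the one attained by planar black holes at late times.

The bound has been tested in many settings. In \cite{CCMMS17} it was checked for eternal black holes. In \cite{EF22a}, Engelhardt and Folkestad proved it for spherically symmetric Einstein--Maxwell--scalar solutions satisfying the weak energy condition, with an additional factor $f(\mathsf M)$ that equals $1$ for small masses. Violations are known in the presence of boundary sources \cite{Moo18,EF22b} and of end-of-the-world branes \cite{ACHKKS24}. For hairy black holes with a scalar field of negative mass squared, the computations in \cite{ABRST22} agree with the bound, and \cite{LLXY26} reports that the late-time bound holds for the standard boundary condition and can fail for the alternative one.

Our purpose is to decide what becomes of \eqref{eq:lloyd} for scalar fields of negative mass squared, with the standard boundary condition and no sources. Such fields violate the weak energy condition, so the argument of \cite{EF22a} does not reach them. They are nevertheless stable down to the Breitenlohner--Freedman (BF) mass \cite{BF82}, and they occur in the gauged supergravity theories behind the basic examples of holography. We prove that \eqref{eq:lloyd} fails in all such theories (cf.\ Theorem \ref{thm:volume}), and that it is restored by a weight taken from the positive energy theorem (cf.\ Theorem \ref{thm:weighted}).

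Let $n\ge3$. The scalar fields take values in a Riemannian manifold $\cT$, and the potential $V\in C^\infty(\cT)$ has a critical point $o$ with $V(o)=-\frac{n(n-1)}2$. In the absence of other matter, the field equations for a spacetime $(\mathbf M^{n+1},\bg)$ and a map $\phi:\mathbf M\to\cT$ are
\begin{equation}\label{eq:field}
    \Ric_{\bg}=\langle d\phi,d\phi\rangle+\frac{2V(\phi)}{n-1}\,\bg,\qquad \Box_{\bg}\phi=\nabla V(\phi).
\end{equation}
We write $m^2$ for the least eigenvalue of $\Hess V$ at $o$. We always assume the BF bound $m^2\ge-\frac{n^2}4$, and put
$$
    \Delta_\pm=\frac n2\pm\sqrt{\frac{n^2}4+m^2}.
$$
A spacelike hypersurface with future unit normal $\bn$ carries the data $(g,K,\phi,\Pi)$, where $K=\nabla\bn$ and $\Pi=d\phi(\bn)$. Let
$$
    b=\frac{dr^2}{1+r^2}+r^2\gamma_{\mathrm{std}},\qquad U=\sqrt{1+r^2},\qquad \omega=|S^{n-1}|,
$$
so that $b$ is the hyperbolic metric. We denote the coordinate spheres by $S_r$ and their outward unit normal by $\nu$. In an end, $O(r^{-a})$ stands for a tensor whose $b$-covariant derivatives of every order have $b$-norm at most a constant times $r^{-a}$.

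\begin{definition}\label{def:data}
    Let $(M^n,g)$ be complete, connected, oriented and without boundary. For data $(g,K,\phi,\Pi)$ on $M$, define the densities of the remaining matter by
    \begin{equation}\label{eq:constraints}
    \begin{aligned}
        2\rho&=R_g+(\tr K)^2-|K|^2-|\Pi|^2-|d\phi|^2-2V(\phi),\\
        j&=\divv K-d\tr K-\langle\Pi,d\phi\rangle .
    \end{aligned}
    \end{equation}
    The data are called admissible if $\rho\ge|j|$. An end $E_0\cong\{r\ge r_0\}$ is an AdS end if, for some $\tau\in(\frac n2,n)$ and in normal coordinates at $o$,
    $$
        g-b,\ K,\ \phi,\ \Pi=O(r^{-\tau}),\qquad \rho,\ j=O(r^{-2\tau}).
    $$
    No asymptotic behavior is required of the other ends.
\end{definition}

\begin{definition}\label{def:weight}
    A weight is a smooth function $F:\cT\to(0,\infty)$ with $F(o)=1$ and $dF(o)=0$. The data are $F$-extremal if
    \begin{equation}\label{eq:extremal}
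        F(\phi)\tr K+\langle\nabla F(\phi),\Pi\rangle=0 .
    \end{equation}
    A superpotential is a weight $W$ such that
    \begin{equation}\label{eq:super}
        2V+n(n-1)W^2\ge(n-1)^2|\nabla W|^2\quad\text{on }\cT .
    \end{equation}
\end{definition}

Equation \eqref{eq:extremal} is the Euler--Lagrange equation of $\int F(\phi)\,d\mu_g$. For $F\equiv1$ it says that the hypersurface is maximal. Condition \eqref{eq:super} is the hypothesis under which Boucher \cite{Bou84} and Townsend \cite{Tow84} proved positivity of the energy.

An AdS end of $F$-extremal data has two charges. With $e=g-b$, they are
\begin{align}
    \cE&=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}\Big(U(\divv_be-d\tr_be)+(\tr_be)\,dU-e(\nabla^bU,\cdot)\Big)(\nu)\,dA,\label{eq:E}\\
    \cP&=\frac1{(n-1)\omega}\lim_{r\to\infty}\int_{S_r}r\tr_{S_r}K\,dA .\label{eq:P}
\end{align}
The first is the usual energy, and $8\pi G\,\mathsf M=(n-1)\omega\,\cE$. The second measures the growth of volume along the following families.

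\begin{definition}\label{def:family}
    Let $X_t:M\to\mathbf M$ be a smooth family of spacelike embeddings with $F$-extremal data, and write $\partial_tX_t=N\bn+Y$ with $Y$ tangential. Suppose that the complement of a compact set of $M$ consists of AdS ends $E_0,\dots,E_l$, whose charts do not depend on $t$. The family is anchored, with speeds $a_0,\dots,a_l$, if in $E_i$, locally uniformly in $t$,
    $$
        g-b,\ \partial_tg,\ K=O(r^{-n}),\qquad Y=O(r^{1-n}),\qquad N=a_ir+o(r).
    $$
    If $M_r$ is $M$ with every end cut off at $S_r$, the growth rate of the weighted volume is
    $$
        \Vol_F'(t)=\lim_{r\to\infty}\frac d{dt}\int_{M_r}F(\phi)\,d\mu_g .
    $$
    We write $\Vol'$ when $F\equiv1$.
\end{definition}

This is how the maximal slices of Schwarzschild--AdS behave when they end on a sphere of constant static time, which advances at the rate $a_i$. Proposition \ref{prop:growth} gives
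\begin{equation}\label{eq:growth}
    \Vol_F'(t)=-\omega\sum_ia_i\,\cP_i(t).
\end{equation}
Thus Lloyd's bound \eqref{eq:lloyd} is the inequality $|\cP|\le\cE$ for maximal data.

\begin{theorem}\label{thm:volume}
    Suppose that $-\frac{n^2}4\le m^2<0$, and let
    $$
        L_*=\frac{n}{2\Delta_+-n}\in(1,\infty].
    $$
    \begin{enumerate}
        \item[(i)] Let $\cE_*>0$ and $L<L_*$. There is a smooth, spherically symmetric solution of \eqref{eq:field} containing an anchored family of complete maximal slices $X_t:\mathbb R^n\to\mathbf M$, of speed $1$ and energy $\cE_*$, such that $\phi=o$ outside a compact subset of each slice and
        $$
            \Vol'(0)>L\,\omega\,\cE_* .
        $$
        \item[(ii)] Suppose in addition that $m^2>-\frac{n^2}4$, that $(\cT,o)=(\mathbb R^d,0)$, and that $V\ge V(0)+\frac12m^2|\phi|^2$. Then every AdS end of admissible maximal data satisfies
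        $$
            |\cP|\le L_*\,\cE .
        $$
    \end{enumerate}
    In particular, \eqref{eq:lloyd} is false. At the BF mass, the growth rate is not bounded by any function of the energy.
\end{theorem}

\begin{theorem}\label{thm:weighted}
    Let $W$ be a superpotential, and let $(M^n,g,K,\phi,\Pi)$ be admissible $W$-extremal data with an AdS end $E_0$ and possibly other ends. Assume that $|\tr K|\le nW(\phi)$ outside the union of $E_0$ and a compact set. Then the charges of $E_0$ satisfy
    $$
        |\cP|\le\cE .
    $$
    Consequently, every anchored family of admissible $W$-extremal slices obeys Lloyd's bound
    $$
        |\Vol_W'(t)|\le\omega\sum_i|a_i|\,\cE_i(t).
    $$
    For every $V$ and $W$, the constant in these inequalities is optimal.
\end{theorem}

The assumption on $\tr K$ is automatic when $M$ has finitely many ends, all of them AdS. Functionals more general than the volume were proposed as measures of complexity in \cite{BMRSS22}, and \cite{EF22b} raised the possibility of including the scalar fields in them. Theorem \ref{thm:weighted} provides such a functional for which Lloyd's bound is true. To second order at $o$, for a single field, the superpotentials are the only weights with this property (see Remark \ref{rem:forced}).

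Both theorems apply to two standard one-field truncations of maximal gauged supergravity; see \cite{HH04} for these potentials.

\begin{corollary}\label{cor:sugra}
    Let $\cT=\mathbb R$ and $o=0$.
    \begin{enumerate}
        \item[(i)] For $n=3$ and $V=-2-\cosh(\sqrt2\phi)$, admissible maximal data satisfy $|\cP|\le3\cE$, and the constant $3$ is optimal. The weight $W=\cosh(\phi/\sqrt2)$ is a superpotential.
        \item[(ii)] For $n=4$ and $V=-2e^{2\phi/\sqrt3}-4e^{-\phi/\sqrt3}$, the growth rate of the maximal volume is unbounded at every fixed positive energy. The weight $W=\frac13(2e^{\phi/\sqrt3}+e^{-2\phi/\sqrt3})$ is a superpotential.
    \end{enumerate}
\end{corollary}

\begin{remark}
    The decay $\tau>\frac n2$ includes the standard boundary condition $\phi=O(r^{-\Delta_+})$ whenever $m^2>-\frac{n^2}4$. At the BF mass it includes the examples of Theorem \ref{thm:volume}, but not fields with a nonzero $r^{-n/2}$ term. We do not treat the alternative boundary condition. All our results concern the instantaneous rate; the examples say nothing about averages over long times.
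\end{remark}

To prove the upper bounds, we keep the metric $g$ and replace $K$ by
$$
    k=\lambda K+W(\phi)\,g .
$$
The pair $(g,k)$ is asymptotic to a hyperboloid in Minkowski space, and its energy is $\cE+\lambda\cP$. The passage from $K$ to $K+g$ is a known device for relating AdS and hyperboloidal data; see \cite{CT09}. Here the multiple of $g$ depends on the scalar fields, in order to absorb the negative part of the potential. This creates a cross term $\langle\Pi,\nabla W\rangle$ in the dominant energy condition. On a $W$-extremal slice it is cancelled exactly by the mean curvature, and $\lambda=\pm1$ is allowed. On a maximal slice it has to be absorbed by the kinetic energy, and we must take $|\lambda|\le1/L_*$. The positive mass theorem for hyperboloidal data \cite{HKLZ26} then finishes the proof. That theorem is stated for one end, so we first remove the other ends by a conformal deformation and a blow-up argument (cf.\ Proposition \ref{prop:ends}).

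For the counterexamples, we solve the constraint equations with a scalar field of small amplitude supported far out in the end. In the limit, $\cE$ and $\cP$ become explicit quadratic forms on the real line. The supremum of their ratio is $L_*$, so the loss in the preceding argument is real. We then evolve these data and construct an anchored family through them (cf.\ Propositions \ref{prop:data} and \ref{prop:development}).

\subsection{Organization of the Paper}

Section \ref{sec:hyp} contains the facts on hyperboloidal data that we need. In Section \ref{sec:growth} we relate $\cP$ to the growth of volume, and in Section \ref{sec:upper} we prove the upper bounds. The spherically symmetric data are constructed in Section \ref{sec:data} and evolved in Section \ref{sec:evolve}. Section \ref{sec:proofs} completes the proofs of the main results. Two computations are collected in the Appendix.

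\section{The hyperboloidal energy}\label{sec:hyp}

For a metric $g$ and a symmetric $2$-tensor $k$, set
$$
    2\mu=R_g+(\tr k)^2-|k|^2,\qquad J=\divv k-d\tr k .
$$
The dominant energy condition (DEC) is $\mu\ge|J|$. We call an end hyperboloidal if, for some $\tau\in(\frac n2,n)$ and $\delta>0$,
$$
    g-b,\ k-g=O(r^{-\tau}),\qquad \mu,\ J=O(r^{-n-\delta}).
$$
Its energy $\cH(g,k)$ is given by the right-hand side of \eqref{eq:E}, with $e$ replaced by $e+2(k-g)$ in the last two terms. Since $\nabla^bU=r\nu$, this means
\begin{equation}\label{eq:H}
    \cH(g,k)=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}\Big(\mathbb U(e)+2r\tr_{S_r}(k-g)\Big)\,dA,
\end{equation}
where $\mathbb U(e)$ is the integrand of \eqref{eq:E}. We use the following positive mass theorem.

\begin{theorem}[Theorem 1.1 in \cite{HKLZ26}]\label{thm:PMT}
    Let $(M^n,g)$, $n\ge3$, be complete, connected and without boundary. Suppose that $(g,k)$ satisfies the DEC and that the complement of a compact set of $M$ is a single hyperboloidal end. Then $\cH(g,k)\ge0$.
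\end{theorem}

For earlier proofs in dimension three, see \cite{CJL04,Sak21}.

\subsection{Conformal deformations}

\begin{lemma}\label{lem:deform}
    For smooth functions $f$ and $\eta$, let
    \begin{equation}\label{eq:deform}
        \tilde g=e^{2f}g,\qquad \tilde k=e^f(k+\eta g).
    \end{equation}
    Then
    \begin{equation}\label{eq:muJ}
    \begin{aligned}
        e^{2f}\tilde\mu&=\mu+(n-1)\Big(\eta\tr k+\tfrac n2\eta^2-\Delta_gf-\tfrac{n-2}2|df|^2\Big),\\
        e^f\tilde J&=J+(n-1)\big(k(\nabla f,\cdot)+\eta\,df-d\eta\big).
    \end{aligned}
    \end{equation}
    In particular, $e^{2f}(\tilde\mu-|\tilde J|_{\tilde g})\ge\mu-|J|+(n-1)Q(f,\eta)$, where
    $$
        Q(f,\eta)=\eta\tr k+\tfrac n2\eta^2-\Delta_gf-\tfrac{n-2}2|df|^2-|d\eta-\eta\,df-k(\nabla f,\cdot)| .
    $$
\end{lemma}
\begin{proof}
    Replacing $k$ by $k'=k+\eta g$ adds $(n-1)(\eta\tr k+\frac n2\eta^2)$ to $\mu$ and $-(n-1)d\eta$ to $J$. Next, $e^{2f}R_{\tilde g}=R_g-2(n-1)\Delta_gf-(n-1)(n-2)|df|^2$, and the quadratic terms in $k'$ are multiplied by $e^{-2f}$. This gives the first formula. For $p=k'-(\tr k')g$ we have
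    $$
        e^f\divv_{\tilde g}(e^fp)=\divv_gp+(n-1)p(\nabla f,\cdot)-(\tr p)\,df=\divv_gp+(n-1)k'(\nabla f,\cdot),
    $$
    which gives the second.
\end{proof}

We first make the DEC strict near infinity, at a small cost in energy. Deformations of this kind appear in \cite{DS21}. The function $w$ below is the barrier used for the Yamabe equation in \cite[Section 2.2]{SSW26}, and the change of energy is computed as in \cite[Lemma 6.5]{BQ08}.

\begin{lemma}\label{lem:strict}
    Suppose that $(M,g,k)$ satisfies the DEC and has a hyperboloidal end $E_0$. For every small $\epsilon>0$ there is a deformation \eqref{eq:deform} such that
    \begin{enumerate}
        \item $f$ is constant and $\eta=0$ outside $E_0$,
        \item $(\tilde g,\tilde k)$ satisfies the DEC on $M$, with strict inequality for large $r$, and
        \item $E_0$ is hyperboloidal for $(\tilde g,\tilde k)$, with $\cH(\tilde g,\tilde k)=\cH(g,k)+(n+1)\epsilon$.
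    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $w=r^{-n}-r^{-n-1}$. From $\Delta_br^{-a}=a(a+1-n)r^{-a}+O(r^{-a-2})$ and $\tau>1$ we obtain
    $$
        w\tr k-\Delta_gw-|k-g|\,|dw|=(n+2+o(1))\,r^{-n-1},\qquad |dw|=(n+o(1))\,w .
    $$
    Fix $r_1>r_0$ such that, for $r\ge r_1$, the function $w$ is positive and decreasing, the first expression is at least $r^{-n-1}$, and $|dw|\ge w$. Let $\chi$ be a smooth, concave, nondecreasing function on $[0,\infty)$ with $\chi(t)=t$ near $0$, which is constant for $t\ge w(r_1+1)$. Set
    $$
        f=\epsilon\chi(w),\qquad \eta=\epsilon w\chi'(w)
    $$
    on $\{r\ge r_1\}$, and extend both functions by constants. Then
    $$
        d\eta-k(\nabla f,\cdot)=\epsilon w\chi''dw+\epsilon\chi'(g-k)(\nabla w,\cdot),\qquad -\Delta_gf=-\epsilon\chi'\Delta_gw+\epsilon|\chi''|\,|dw|^2 .
    $$
    As $0\le\chi'\le1$, it follows that on $\{r\ge r_1\}$,
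    $$
        Q(f,\eta)\ge\epsilon\chi'\big(r^{-n-1}-C\epsilon r^{-2n}\big)+\epsilon|\chi''|\,|dw|\,(|dw|-w).
    $$
    For small $\epsilon$ this is nonnegative, and it is positive where $\chi'>0$. Elsewhere $Q=0$. This proves (1) and (2).

    Near infinity $f=\eta=\epsilon w$, so \eqref{eq:muJ} shows that $\tilde\mu$ and $\tilde J$ are $O(r^{-n-\min\{\delta,1\}})$. Moreover,
    $$
        \tilde g=g+2\epsilon r^{-n}b+O(r^{-n-1}),\qquad \tilde k-\tilde g=k-g+O(r^{-n-1}).
    $$
    Finally, $\mathbb U(2hb)=2(n-1)(h\,dU-U\,dh)(\nu)$ for any function $h$. For $h=\epsilon r^{-n}$ this equals $2(n-1)(n+1)\epsilon r^{1-n}(1+o(1))$, and (3) follows from \eqref{eq:H}.
\end{proof}

\subsection{Removing the other ends}

The next proposition allows us to use Theorem \ref{thm:PMT} on manifolds with several ends. Its third step is the shielding argument of \cite{LUY24,LLU23}, in the form given to it for initial data in \cite{Tsa26}.

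\begin{proposition}\label{prop:ends}
    Let $(M^n,g)$ be complete, connected, oriented and without boundary. Suppose that $(g,k)$ satisfies the DEC and has a hyperboloidal end $E_0$. If there is a compact set $C$ such that $\tr k\ge0$ outside $E_0\cup C$, then the energy of $E_0$ is nonnegative.
\end{proposition}
\begin{proof}
    By Theorem \ref{thm:PMT}, we may assume that $M\setminus E_0$ is not precompact.

    \textbf{Step 1: Strict inequality in the end.} The deformation of Lemma \ref{lem:strict} preserves the hypotheses, and its effect on the energy is arbitrarily small. We may therefore assume that $\mu>|J|$ on $\{r\ge r_2\}$ for some $r_2>r_0$. Put $r_3=r_2+1$ and $A=\{r_2\le r\le r_3\}$. The remaining steps do not change the data on $\{r\ge r_3\}$.

    \textbf{Step 2: Strict inequality across the core.} Choose a closed connected domain $M'$ with smooth boundary $\Sigma$, such that $E_0\cup C$ lies in its interior and $M'\setminus E_0$ is precompact. Then $\Sigma\neq\varnothing$, and $\Omega=M'\setminus\{r>r_3\}$ is compact and connected. Take a Morse function $\xi:\Omega\to[0,1]$ with $\xi^{-1}(0)=S_{r_3}$ and $\xi^{-1}(1)=\Sigma$, and with no critical point on the boundary. After composing $\xi$ with a diffeomorphism supported in the interior of $\Omega$, we may assume that all its critical points lie in the interior of $A$. Then $\xi\ge c$ and $|d\xi|\ge c$ on $\Omega\setminus A$, for some $c\in(0,1)$.

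    Let $\chi$ be a smooth function on $[0,1]$ that vanishes near $0$ and satisfies $\chi'(t)=e^{-\Lambda/(1-t)}$ on $[c,1)$. For $\epsilon\in(0,1]$, the function $f=\epsilon\chi(\xi)$ extends smoothly to $M$ by constants. Since $-\chi''\ge\Lambda\chi'$ and $\chi'\le1$ on $[c,1)$,
    $$
        Q(f,0)\ge\epsilon\chi'(\xi)\Big(\big(\Lambda-\tfrac{n-2}2\big)|d\xi|^2-|\Delta_g\xi|-|k|\,|d\xi|\Big)\quad\text{on }\Omega\setminus A .
    $$
    Fix $\Lambda$ so large that this is positive off $\Sigma$. On $A$ we have $Q(f,0)\ge-C'\epsilon$, and $\mu-|J|$ has a positive minimum there. For small $\epsilon$, the deformed data therefore satisfy the DEC on $M$, and strictly on $\Omega\setminus\Sigma$. Completeness and the sign of $\tr k$ are unchanged. We denote the new data by $(g,k)$ again.

    \textbf{Step 3: Blowing up the mean curvature.} We now use deformations with $f=0$ and $\eta\ge0$. Where $\tr k\ge0$,
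    \begin{equation}\label{eq:shield}
        Q(0,\eta)\ge\tfrac n2\eta^2-|d\eta| .
    \end{equation}
    Choose $\xi_0<\xi_1<1$ so that $\{\xi\ge\xi_0\}$ does not meet $E_0\cup C$. On $M'$, let $\eta$ vanish outside $\{\xi\ge\xi_0\}$ and increase with $\xi$ to a constant $a>0$, which is attained on $\{\xi\ge\xi_1\}$. The DEC is strict on the compact set $\{\xi_0\le\xi\le\xi_1\}$. Hence we can fix $a$ so small that $(g,k+\eta g)$ satisfies the DEC on $M'$.

    By completeness, the closure of $M\setminus M'$ carries a smooth proper function $d\ge0$ that vanishes near $\Sigma$ and has $|\nabla d|\le1$. Let $d_0=\frac4{na}$. For every $B>a$ there is a smooth nondecreasing function $y$ with
    $$
        y=a\text{ near }0,\qquad y=B\text{ on }[d_0,\infty),\qquad y'\le\tfrac n2y^2 .
    $$
    Indeed, the last condition says that $1/y$ decreases with slope at most $\frac n2$, and $\frac n2d_0>\frac1a$. Set $\eta=y(d)$ outside $M'$. By \eqref{eq:shield}, $(g,k+\eta g)$ satisfies the DEC on $M$. Note that $d_0$ does not depend on $B$.

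    \textbf{Step 4: Closing the manifold.} Choose a closed connected smooth domain $M''$ whose interior contains $M'\cup\{d\le d_0\}$, with $M''\setminus E_0$ precompact. Take a second copy of $M''$, remove its end $\{r>r_0\}$ and attach a ball instead. This gives a compact manifold $Z$ with boundary $\partial M''$. Glue $Z$ to $M''$, and extend $g$ and $k$ smoothly over $Z$ in any way that is independent of $B$. Extend $\eta$ by the constant $B$. On $Z$, the difference $\mu-|J|$ for $(g,k+\eta g)$ exceeds that for $(g,k)$ by $(n-1)(B\tr k+\frac n2B^2)$. It is therefore positive for large $B$.

    We have obtained complete data with a single end that satisfy the DEC and are unchanged on $\{r\ge r_3\}$. Theorem \ref{thm:PMT} applies to them.
\end{proof}

\section{Manifolds with an AdS end and scalar fields}\label{sec:main}

\subsection{The growth rate of the weighted volume}\label{sec:growth}

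We first check that the charges are defined for $F$-extremal data. By \eqref{eq:constraints} and \eqref{eq:extremal}, the quantities $R_g+n(n-1)$, $\tr K$ and $\divv K$ are $O(r^{-2\tau})$. Hence the limit \eqref{eq:E} exists by \cite{CH03}. Since $\Hess_bU=Ub$,
$$
    \divv_b\big(K(\nabla^bU,\cdot)\big)=O(r^{1-2\tau}),\qquad r\tr_{S_r}K=-K(\nabla^bU,\nu)+O(r^{1-2\tau}).
$$
The function $r^{1-2\tau}$ is integrable on the end, so the limit \eqref{eq:P} exists by the divergence theorem.

\begin{proposition}\label{prop:growth}
    Formula \eqref{eq:growth} holds for every anchored family of $F$-extremal slices.
\end{proposition}
\begin{proof}
    We have $\partial_tg=2NK+\mathcal L_Yg$ and $\partial_t\phi=N\Pi+d\phi(Y)$. By \eqref{eq:extremal},
    $$
        \frac d{dt}\int_{M_r}F(\phi)\,d\mu_g=\int_{M_r}\divv\big(F(\phi)Y\big)\,d\mu_g=\int_{\partial M_r}F(\phi)\,g(Y,\nu)\,dA .
    $$
    Here $\nu$ and $dA$ are taken with respect to $g$. Let $H=n-1+o(1)$ be the mean curvature of $S_r$ in the end $E_i$. Taking the trace of $\partial_tg$ along $S_r$ and integrating, we find
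    $$
        \int_{S_r}\big(N\tr_{S_r}K+H\,g(Y,\nu)\big)\,dA=\frac12\int_{S_r}\tr_{S_r}\partial_tg\,dA=O(r^{-1}).
    $$
    Both $r\tr_{S_r}K$ and $g(Y,\nu)$ are $O(r^{1-n})$, and $F(\phi)\to1$. Therefore
    $$
        \lim_{r\to\infty}\int_{S_r}F(\phi)\,g(Y,\nu)\,dA=-\frac{a_i}{n-1}\lim_{r\to\infty}\int_{S_r}r\tr_{S_r}K\,dA=-\omega a_i\cP_i . \qedhere
    $$
\end{proof}

\subsection{Proof of the upper bounds}\label{sec:upper}

Let $W\in C^\infty(\cT)$ satisfy $W(o)=1$ and $dW(o)=0$, and let $|\lambda|\le1$. For data $(g,K,\phi,\Pi)$ we put
$$
    k=\lambda K+W(\phi)g,\qquad v=\lambda\Pi-(n-1)\nabla W(\phi).
$$

\begin{lemma}\label{lem:shift}
    The densities of $(g,k)$ are
    \begin{align}
        2\mu&=2\rho+|\Pi|^2+|d\phi|^2+2V+n(n-1)W^2+2(n-1)\lambda W\tr K\label{eq:mu}\\
        &\qquad+(1-\lambda^2)\big(|K|^2-(\tr K)^2\big),\notag\\
        J&=\lambda j+\langle v,d\phi\rangle .\label{eq:J}
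    \end{align}
    If the data are $F$-extremal for some weight $F$, then each AdS end is a hyperboloidal end of $(g,k)$, and
    $$
        \cH(g,k)=\cE+\lambda\cP .
    $$
\end{lemma}
\begin{proof}
    We have
    \begin{align*}
        (\tr k)^2-|k|^2&=\lambda^2\big((\tr K)^2-|K|^2\big)+2(n-1)\lambda W\tr K+n(n-1)W^2,\\
        \divv k-d\tr k&=\lambda(\divv K-d\tr K)-(n-1)\,d(W\circ\phi).
    \end{align*}
    Together with \eqref{eq:constraints}, these give \eqref{eq:mu} and \eqref{eq:J}. In an AdS end, $W(\phi)-1$, $2V(\phi)+n(n-1)$ and $\tr K$ are $O(r^{-2\tau})$. Hence $\mu$ and $J$ are $O(r^{-2\tau})$, and $k-g=\lambda K+O(r^{-2\tau})$. As $2\tau>n$, the end is hyperboloidal, and the last error term does not contribute to \eqref{eq:H}.
\end{proof}

For admissible data, \eqref{eq:J} implies
\begin{equation}\label{eq:Jbound}
    2|J|\le2\rho+|v|^2+|d\phi|^2 .
\end{equation}

\begin{proposition}\label{prop:weighted}
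    Under the assumptions of Theorem \ref{thm:weighted}, $|\cP|\le\cE$.
\end{proposition}
\begin{proof}
    Take $\lambda=\pm1$. Since the data are $W$-extremal, $W\tr K=-\langle\nabla W,\Pi\rangle$. This completes a square in \eqref{eq:mu}:
    $$
        2\mu=2\rho+|v|^2+|d\phi|^2+\Big(2V+n(n-1)W^2-(n-1)^2|\nabla W|^2\Big).
    $$
    By \eqref{eq:super} and \eqref{eq:Jbound}, the pair $(g,k)$ satisfies the DEC. Moreover, $\tr k=\lambda\tr K+nW\ge0$ outside the union of $E_0$ and a compact set. Proposition \ref{prop:ends} and Lemma \ref{lem:shift} give $\cE\pm\cP\ge0$.
\end{proof}

For maximal data the cancellation is absent, and a stronger condition on $V$ is needed.

\begin{proposition}\label{prop:maximal}
    Let $\lambda_0\in(0,1)$. Suppose that there is a weight $W$ with
    \begin{equation}\label{eq:lambda-super}
        2V+n(n-1)W^2\ge\frac{(n-1)^2}{1-\lambda_0^2}\,|\nabla W|^2 .
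    \end{equation}
    Then every AdS end of admissible maximal data satisfies $\lambda_0|\cP|\le\cE$.
\end{proposition}
\begin{proof}
    Take $\lambda=\pm\lambda_0$. By the Cauchy--Schwarz inequality,
    $$
        |v|^2\le\big(\lambda_0|\Pi|+(n-1)|\nabla W|\big)^2\le|\Pi|^2+\frac{(n-1)^2}{1-\lambda_0^2}|\nabla W|^2 .
    $$
    Since $\tr K=0$, it follows from \eqref{eq:mu} and \eqref{eq:lambda-super} that $2\mu\ge2\rho+|v|^2+|d\phi|^2$. So the DEC holds by \eqref{eq:Jbound}. Also $\tr k=nW>0$. Proposition \ref{prop:ends} and Lemma \ref{lem:shift} give $\cE\pm\lambda_0\cP\ge0$.
\end{proof}

\subsection{Solving the constraint equations in spherical symmetry}\label{sec:data}

In this subsection and the next, $F$ is an arbitrary weight. Let $\mathbf e\in T_o\cT$ be a unit vector with $\Hess V(\mathbf e,\mathbf e)=m^2$, and set
$$
    \beta=\Delta_+-\frac n2\ge0,\qquad y=(n-1)\Hess F(\mathbf e,\mathbf e)-\frac n2,\qquad L_F=\max\Big\{1,\frac{|y|}\beta\Big\}.
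$$
When $\beta=0$, we understand that $L_F=\infty$ if $y\ne0$ and $L_F=1$ if $y=0$.

Let $c(z)=\exp_o(z\mathbf e)$. We look for data on $\mathbb R^n$ of the form
\begin{equation}\label{eq:ansatz}
\begin{gathered}
    g=\frac{dr^2}{q^2}+r^2\gamma_{\mathrm{std}},\qquad K=\big(T-(n-1)\kappa\big)\frac{dr^2}{q^2}+\kappa\,r^2\gamma_{\mathrm{std}},\\
    \phi=c(z),\qquad \Pi=\varpi\,c'(z),
\end{gathered}
\end{equation}
where all coefficients are functions of $r$. Thus $T=\tr K$. We define $\cP(r)$ and $\cE(r)$ by
\begin{equation}\label{eq:q}
    \kappa=r^{-n}\cP(r),\qquad q^2=1+r^2-2r^{2-n}\cE(r)+r^{2-2n}\cP(r)^2 .
\end{equation}
By Lemma \ref{lem:spherical}, the equations $\rho=0$, $j=0$ and \eqref{eq:extremal} are equivalent to
\begin{align}
    T&=-\varpi\,(\log F\circ c)'(z),\label{eq:T}\\
    \cP'&=r^{n-1}T-\frac{r^n\varpi z'}{n-1},\label{eq:Pode}\\
    2(n-1)\cE'&=r^{n-1}\big(\varpi^2+q^2z'^2+2V(c(z))+n(n-1)\big)-2\cP\varpi z' .\label{eq:Eode}
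\end{align}
Given $z$ and $\varpi$, the function $\cP(r)$ is found by integration, and \eqref{eq:Eode} is then a linear equation for $\cE(r)$. If $z$ and $\varpi$ have compact support, both functions are constant for large $r$. These constants are the charges \eqref{eq:E} and \eqref{eq:P}. For $\cP$ this is immediate. For $\cE$ it follows from $\mathbb U(e)=(n-1)r^{-1}U^2e(\nu,\nu)$ and $e(\nu,\nu)=2\cE r^{-n}+O(r^{-n-2})$.

Fix $\psi,p\in C_c^\infty(0,\infty)$. For an amplitude $\epsilon>0$ and a large scale $\ell$, take
\begin{equation}\label{eq:profile}
    z(r)=\epsilon\,\ell^{-n/2}\psi(r/\ell),\qquad \varpi(r)=\epsilon\,\ell^{-n/2}p(r/\ell),
\end{equation}
and solve \eqref{eq:T}--\eqref{eq:Eode} with $\cE(r)=\cP(r)=0$ near $r=0$.

\begin{proposition}\label{prop:data}
    Let $\cE_*>0$ and $L<L_F$. There are $\psi$ and $p$ with the following property. For every large $\ell$ one can choose $\epsilon$, bounded independently of $\ell$, such that \eqref{eq:ansatz} defines smooth, complete, $F$-extremal data on $\mathbb R^n$ with $\rho=0$, $j=0$ and
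    $$
        \cE=\cE_*,\qquad -\cP>L\,\cE_* .
    $$
\end{proposition}
\begin{proof}
    \textbf{Step 1: The limit $\ell\to\infty$.} Let $x=r/\ell$, and let $\epsilon$ range over a bounded interval. We have
    $$
        (\log F\circ c)'(z)=\frac{y+n/2}{n-1}\,z+O(z^2),\qquad 2V(c(z))+n(n-1)=m^2z^2+O(|z|^3).
    $$
    Substituting \eqref{eq:profile} into \eqref{eq:T}--\eqref{eq:Eode} gives
    \begin{align*}
        (n-1)\frac{d\cP}{dx}&=-\epsilon^2x^{n-1}p\,\Big(x\psi'+\big(y+\tfrac n2\big)\psi\Big)+o(1),\\
        2(n-1)\frac{d\cE}{dx}&=\epsilon^2x^{n-1}\big(p^2+x^2\psi'^2+m^2\psi^2\big)+o(1)\,\cE+o(1).
    \end{align*}
    The errors tend to zero uniformly as $\ell\to\infty$. They are supported in a fixed compact interval of $(0,\infty)$. Hence $\cE(r)$ and $\cP(r)$ are bounded uniformly in $\ell$, and they vanish for $r$ less than a fixed multiple of $\ell$. By \eqref{eq:q}, $q^2=1+r^2+o(1)$ uniformly. So for large $\ell$ the metric is smooth and complete, and it is hyperbolic near the origin.

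    Now write $x=e^s$, $\psi=x^{-n/2}u(s)$ and $p=x^{-n/2}w(s)$, with $u,w\in C^\infty_c(\mathbb R)$. Then $x\psi'=x^{-n/2}(u'-\frac n2u)$. Using $\int uu'=0$ and $m^2+\frac{n^2}4=\beta^2$, we find that the charges converge:
    \begin{equation}\label{eq:limits}
        (n-1)\cP\to-\epsilon^2\int_{\mathbb R}w\,(u'+yu)\,ds,\qquad 2(n-1)\cE\to\epsilon^2\int_{\mathbb R}\big(w^2+u'^2+\beta^2u^2\big)\,ds .
    \end{equation}

    \textbf{Step 2: The choice of profiles.} For $u\not\equiv0$, define positive numbers $A$ and $B$ by
    $$
        A^2=\int_{\mathbb R}(u'^2+\beta^2u^2)\,ds,\qquad B^2=\int_{\mathbb R}(u'+yu)^2\,ds=\int_{\mathbb R}(u'^2+y^2u^2)\,ds,
    $$
    and take $w=\frac AB(u'+yu)$. Then \eqref{eq:limits} becomes
    $$
        -(n-1)\cP\to\epsilon^2AB,\qquad (n-1)\cE\to\epsilon^2A^2 .
    $$
    Replace $u(s)$ by $u(s/\Lambda)$. As $\Lambda\to0$, the ratio $B/A$ tends to $1$. As $\Lambda\to\infty$, it tends to $|y|/\beta$, unless $y=\beta=0$, in which case it is identically $1$. We can thus fix $u$ with $B/A>L$.

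    The energy depends continuously on $\epsilon$, and the convergence is uniform for bounded $\epsilon$. For every large $\ell$ we can therefore choose $\epsilon=\epsilon(\ell)$ with $\cE=\cE_*$, in such a way that $\epsilon(\ell)^2A^2\to(n-1)\cE_*$. Then $-\cP\to(B/A)\,\cE_*>L\,\cE_*$.
\end{proof}

\subsection{From initial data to an anchored family}\label{sec:evolve}

\begin{proposition}\label{prop:development}
    For large $\ell$, the data of Proposition \ref{prop:data} are induced on the slice $t=0$ of an anchored family of $F$-extremal slices, of speed $1$, in a smooth spherically symmetric solution of \eqref{eq:field}. Each slice is complete, has energy $\cE_*$, and has $\phi=o$ outside a compact set.
\end{proposition}
\begin{proof}
    Let $z$ and $\varpi$ be supported in $r_1<r<r_2$, where $r_1$ and $r_2$ are fixed positive multiples of $\ell$.

    \textbf{Step 1: The spacetime.} On $\{r<r_1\}$ the data are those of a static slice of AdS. Consider next the Schwarzschild--AdS metric
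    $$
        -f\,d\mathbf t^2+\frac{dr^2}f+r^2\gamma_{\mathrm{std}},\qquad f=1+r^2-2\cE_*r^{2-n},
    $$
    on $\{r>r_2\}$, where $f>0$ for large $\ell$. Its spherically symmetric, spacelike, maximal graphs are
    \begin{equation}\label{eq:graph}
        \mathbf t=\theta-\int_r^\infty\frac{P\,s^{1-n}}{f(s)\,q_P(s)}\,ds,\qquad q_P(s)^2=f(s)+P^2s^{2-2n},
    \end{equation}
    with $\theta,P\in\mathbb R$. They carry the data \eqref{eq:ansatz} with $z=\varpi=T=0$, $\cE(r)=\cE_*$ and $\cP(r)=P$. So our data on $\{r>r_2\}$ are those of one of these graphs, and we may take $\theta=0$ for it.

    By local existence and uniqueness for the Einstein equations coupled to a wave map with potential (see \cite{CB09}), the data have a smooth, spherically symmetric development. Near the two parts of the slice just described, it is isometric to AdS and to Schwarzschild--AdS respectively, with $\phi=o$. We keep a small neighborhood of $\{r<r_2+3\}$ in this development. Along the overlap, we glue to it the part of Schwarzschild--AdS where $r>r_2+1$ and $\mathbf t$ is within a small constant of the graph. This is our spacetime.

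    \textbf{Step 2: The slices.} Let $r$ now denote the area radius of the orbits. Away from the center, the spherically symmetric $F$-extremal hypersurfaces correspond to the spacelike geodesics of the two-dimensional orbit space, after its metric is multiplied by $(r^{n-1}F(\phi))^2$. Start from the slice of static time $\sigma$ in the AdS region $\{r\le r_1/2\}$, and continue it as such a geodesic. For small $|\sigma|$, the geodesic reaches $r=r_2+2$, the function $r$ increases along it, and it depends smoothly on $\sigma$. In the exterior we have $F(\phi)=1$, so the slice continues to infinity as a graph \eqref{eq:graph}. Its parameters $\theta(\sigma)$ and $P(\sigma)$ are smooth.

    Parametrize the slices by $r$ and the angles, and let $\partial_\sigma X=N\bn+Y$. In the exterior, \eqref{eq:graph} gives $\partial_\sigma X=(\theta'(\sigma)+O(r^{-n-1}))\,\partial_{\mathbf t}$. The Killing field $\partial_{\mathbf t}$ has normal component $q_P$ and tangential component $-Pr^{1-n}\nu$. Hence
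    \begin{equation}\label{eq:lapse}
        N=q_P\big(\theta'(\sigma)+O(r^{-n-1})\big),\qquad Y=O(r^{1-n}).
    \end{equation}
    By \eqref{eq:q}, the tensors $g-b$, $\partial_\sigma g$ and $K$ are $O(r^{-n})$. It remains to show that $\theta'(0)>0$, for then we may use $t=\theta(\sigma)$ as the parameter.

    \textbf{Step 3: The boundary time advances.} Let $h=\log F(\phi)$. By Lemma \ref{lem:jacobi}, on the initial slice,
    $$
        \divv\big(F(\phi)\nabla N\big)=F(\phi)\,\Theta\,N,\qquad \Theta=|K|^2+\Ric_{\bg}(\bn,\bn)-\Hess_{\bg}h(\bn,\bn).
    $$
    The functions $z$ and $\varpi$ are of size $\ell^{-n/2}$, together with their derivatives with respect to $r\partial_r$. Also $|K|$ is of size $\ell^{-n}$, and $(q^2)'=2r+o(1)$. By \eqref{eq:field},
    $$
        \Ric_{\bg}(\bn,\bn)=\varpi^2-\frac{2V(\phi)}{n-1}=n+o(1)
    $$
    uniformly as $\ell\to\infty$. Since $dF(o)=0$, all three terms on the right of \eqref{eq:hess} tend to zero uniformly. So $\Theta>0$ on the whole slice when $\ell$ is large.

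    The function $N$ is radial and equals $1$ at the center, and $(r^{n-1}qF(\phi)N')'$ has the sign of $N$. Therefore $N$ is increasing, and $N\ge1$ everywhere. By \eqref{eq:lapse}, this is possible only if $\theta'(0)>0$.
\end{proof}

\begin{remark}
    Because $N>0$, the slices foliate a neighborhood of the initial one, and the field $F(\phi)\bn$ is divergence free there. By the reversed Cauchy--Schwarz inequality, each slice maximizes the weighted volume among its compactly supported spacelike deformations in this region.
\end{remark}

\subsection{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
    For $F\equiv1$ we have $y=-\frac n2$. Since $m^2<0$, we also have $\beta<\frac n2$, and so $L_F=\frac n{2\beta}=L_*$. Part (i) now follows from Propositions \ref{prop:data}, \ref{prop:development} and \ref{prop:growth}.

    For part (ii), take
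    $$
        \lambda_0=\frac1{L_*}=\frac{2\beta}n,\qquad \alpha=-\frac{2m^2}n>0,\qquad W=1+\frac{\alpha}{2(n-1)}|\phi|^2 .
    $$
    Then $1-\lambda_0^2=-4m^2/n^2$, and
    $$
        2V+n(n-1)W^2\ge(m^2+n\alpha)|\phi|^2=-m^2|\phi|^2=\frac{\alpha^2|\phi|^2}{1-\lambda_0^2}=\frac{(n-1)^2}{1-\lambda_0^2}|\nabla W|^2 .
    $$
    Proposition \ref{prop:maximal} gives $|\cP|\le L_*\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
    The first inequality is Proposition \ref{prop:weighted}. On a slice of an anchored family, $\tr K\to0$ and $W(\phi)\to1$ in every end. So the first inequality holds for each end, and the second follows from Proposition \ref{prop:growth}. Finally, $L_W\ge1$. Propositions \ref{prop:data} and \ref{prop:development} with $F=W$ then show that no smaller constant is possible, at any positive energy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sugra}]
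    In both cases, a direct computation shows that the stated weight satisfies \eqref{eq:super} with equality. In case (ii) we have $m^2=-4=-\frac{n^2}4$, and Theorem \ref{thm:volume}(i) applies with $L_*=\infty$.

    In case (i) we have $m^2=-2$, $\Delta_+=2$ and $L_*=3$. By Theorem \ref{thm:volume}(i), the constant cannot be less than $3$. For the upper bound, let $X=\cosh(\phi/\sqrt2)$ and $W_0=\frac13(4X-1)$. Then $2V=-2-4X^2$ and $(W_0')^2=\frac89(X^2-1)$, so
    $$
        2V+6W_0^2-\frac92(W_0')^2=\frac83(X-1)^2\ge0 .
    $$
    This is \eqref{eq:lambda-super} with $\lambda_0=\frac13$, and Proposition \ref{prop:maximal} applies.
\end{proof}

\begin{remark}\label{rem:forced}
    Suppose that Lloyd's bound holds, with its original constant, for the $F$-weighted volume. Then $L_F=1$ by Propositions \ref{prop:data} and \ref{prop:development}. This means $|y|\le\beta$, that is,
    $$
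        \Delta_-\le(n-1)\Hess F(\mathbf e,\mathbf e)\le\Delta_+ .
    $$
    For a single field, these inequalities say exactly that $F$ satisfies \eqref{eq:super} to second order at $o$. The constant weight satisfies them if and only if $m^2\ge0$.
\end{remark}

\section{Appendix}

\subsection{The constraint equations in spherical symmetry}

\begin{lemma}\label{lem:spherical}
    For data of the form \eqref{eq:ansatz}, \eqref{eq:q}, condition \eqref{eq:extremal} is \eqref{eq:T}, and the equations $j=0$, $\rho=0$ are equivalent to \eqref{eq:Pode}, \eqref{eq:Eode}.
\end{lemma}
\begin{proof}
    The first claim is immediate. Since $c$ has unit speed, $|\Pi|^2=\varpi^2$, $|d\phi|^2=q^2z'^2$ and $\langle\Pi,d\phi\rangle=\varpi z'\,dr$. For the warped product \eqref{eq:ansatz},
    $$
        \divv K-d\tr K=(n-1)\Big(\frac{T-n\kappa}r-\kappa'\Big)dr=(n-1)r^{-n}\big(r^{n-1}T-\cP'\big)\,dr .
    $$
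    So $j=0$ is \eqref{eq:Pode}. Next,
    $$
        R_g=(n-1)r^{1-n}\big(r^{n-2}(1-q^2)\big)',\qquad T^2-|K|^2=2(n-1)T\kappa-n(n-1)\kappa^2 .
    $$
    By \eqref{eq:q}, $r^{n-2}(1-q^2)=2\cE-r^n-r^{-n}\cP^2$. Hence
    $$
        R_g+T^2-|K|^2=2(n-1)r^{1-n}\cE'-n(n-1)+2(n-1)\kappa\big(T-r^{1-n}\cP'\big).
    $$
    When \eqref{eq:Pode} holds, the last term equals $2r^{1-n}\cP\varpi z'$, and $\rho=0$ becomes \eqref{eq:Eode}.
\end{proof}

\subsection{Variation of the weighted mean curvature}

\begin{lemma}\label{lem:jacobi}
    Let $N$ be the normal speed of a family of $F$-extremal slices in a solution of \eqref{eq:field}, and let $h=\log F(\phi)$. Then
    $$
        \Delta_gN+g(\nabla h,\nabla N)=\big(|K|^2+\Ric_{\bg}(\bn,\bn)-\Hess_{\bg}h(\bn,\bn)\big)N .
    $$
    Moreover,
    \begin{equation}\label{eq:hess}
        \Hess_{\bg}h(\bn,\bn)=\Delta_gh-(\tr K)\,\bn(h)-\Box_{\bg}h,
    \end{equation}
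    where $\Box_{\bg}h=\langle\nabla\log F,\nabla V\rangle+\tr_{\bg}\big(\Hess(\log F)(d\phi,d\phi)\big)$.
\end{lemma}
\begin{proof}
    Equation \eqref{eq:extremal} reads $\tr K+\bn(h)=0$. It holds on every slice, so the tangential part of the variation does not contribute. Under the normal variation $N\bn$, the derivative of $\bn$ is $\nabla N$, and the derivative of $\tr K$ is $\Delta_gN-(|K|^2+\Ric_{\bg}(\bn,\bn))N$. The derivative of $\bn(h)$ is therefore $g(\nabla h,\nabla N)+N\Hess_{\bg}h(\bn,\bn)$. Adding the last two expressions gives the first formula.

    On tangent vectors of the slice, $\Hess_{\bg}h=\Hess_gh-\bn(h)K$. Taking the trace gives \eqref{eq:hess}. The expression for $\Box_{\bg}h$ follows from the chain rule and \eqref{eq:field}.
\end{proof}

\end{document}
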